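\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\begin{document}

\title{Cover-Decomposable Sets Need Not Split\\ into Three Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a bounded connected planar set such that every sufficiently thick covering of the plane by its translates splits into two coverings, but some infinite-fold covering does not split into three. The set is a square from which a Borel subset of a segment is removed. By removing a countable compact set instead, we obtain for every $d$ an open cover-decomposable set for which $k^d$-fold coverings need not split into $k$ coverings when $k$ is large. Thus, for coverings of the plane, decomposability into two coverings does not imply decomposability into $k$, and the linear bound known for convex polygons fails even for open sets.
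\end{abstract}

\section{Introduction}

\begin{defi}
A family of translates of a planar set $S$ is an {\em $m$-fold covering} if every point of the plane lies in at least $m$ of its members. Let $m_k(S)$ be the least $m$ such that every $m$-fold covering by translates of $S$ can be partitioned into $k$ coverings, with $m_k(S)=\infty$ if there is no such $m$. The set $S$ is {\em cover-decomposable} if $m_2(S)<\infty$.
\end{defi}

Families are indexed, so a translate may occur several times, and no finiteness is assumed. The coverings in our lower bounds use each translate at most once.

This notion is due to Pach \cite{P80}. Open convex polygons are cover-decomposable \cite{P86,PT10} and satisfy $m_k=O(k)$ \cite{A10,GV11}, while the disk is not cover-decomposable \cite{PP16}.

It is natural to expect that the step from two coverings to $k$ is automatic. Keszegh and P\'alv\"olgyi \cite{KP14} introduced self-coverability to make this step for colorings of point sets, where they obtained a bound polynomial in $k$. They observed that the corresponding statement for coverings does not follow, and they left open in both settings whether the bound can be made linear. For coverings, these are the following two questions; see also \cite{PPT13,P10}. Does $m_2(S)<\infty$ imply $m_k(S)<\infty$? Does it imply $m_k(S)=O(k)$?

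We answer both in the negative. Throughout the paper $Q=(-1,1)^2$ and $\delta=1/100$, and for $K\subseteq(-\delta,\delta)$ we consider the {\em punctured square}
\[
Q_K=Q\setminus (K\times\{0\}).
\]
It is bounded and connected, and it is open if $K$ is compact.

\begin{thm}\label{thm:three}
There is a Borel set $K$ such that $Q_K$ is cover-decomposable but $m_3(Q_K)=\infty$. In fact, some countable family of translates of $Q_K$ covers every point of the plane infinitely many times and cannot be partitioned into three coverings.
\end{thm}

The second question has a negative answer already for open sets and locally finite coverings. Let $R(r,k)$ be the least $n$ such that every graph on $n$ vertices has a clique of size $r$ or an independent set of size $k$.

\begin{thm}\label{thm:open}
There is an absolute constant $c$ with the following property. For every $r\ge3$ there is a countable compact set $K$ such that the open set $Q_K$ satisfies
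\[
m_2(Q_K)\le r+c\qquad\text{and}\qquad m_k(Q_K)>R(r,k)/2\quad\text{for every }k\ge2 .
\]
The lower bounds are witnessed by locally finite coverings.
\end{thm}

For fixed $r$ we have $R(r,k)=\Omega\big((k/\log k)^{(r+1)/2}\big)$ \cite{S77}, and $R(k,k)>2^{k/2}$ for $k\ge3$ \cite{E47}. These bounds give the following.

\begin{cor}
For every $d$ there is a bounded, connected, open, cover-decomposable set $S$ with $m_k(S)>k^d$ for all large $k$. Moreover, no polynomial in $k$ and $m_2(S)$ bounds $m_k(S)$ for all such sets.
\end{cor}

The same questions have been asked for hereditary families of hypergraphs, see \cite{survey,P26}. In geometric terms, the hypothesis there is that thick coverings of {\em every subset} of the plane split. Our theorems do not settle that version, nor the question of \cite{KP14} on self-coverable families. They show that the original hypothesis, which concerns coverings of the whole plane, is too weak.

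For abstract non-hereditary families it is easy to have two colors without three \cite{survey}. To our knowledge, the closest earlier example is an abstract set system due to Tardos (see \cite{PPT13,P10}). The difficulty with translates is that {\em all} thick coverings must split into two. Whatever hypergraph we encode in $S$, a covering may delete or repeat its vertices, may cover some of its edges by unrelated translates, and may even realize its dual.

In Section \ref{sec:hyper} we construct two hypergraphs that survive the first two of these operations. In Section \ref{sec:line} we encode them in a set of real numbers so that the dual does no harm. In Section \ref{sec:plane} we pass to the plane and prove Theorems \ref{thm:three} and \ref{thm:open}.

\section{Two ordered hypergraphs}\label{sec:hyper}

An {\em ordered hypergraph} consists of a countable vertex set $V$, a linearly ordered set $Z$, and an edge $e_z\subseteq V$ for each $z\in Z$. An {\em interval} is a set $I\subseteq Z$ that contains everything between any two of its elements. A {\em transversal of $I$} is a set of vertices meeting $e_z$ for every $z\in I$. A {\em weight} is a function $w\colon V\to\{0,1,2,\dots,\infty\}$, and the weight of a set of vertices is the sum of their weights.

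\begin{defi}\label{def:threshold}
An ordered hypergraph {\em has threshold $t$} if for every interval $I$ and every weight $w$ with $w(e_z)\ge t$ for all $z\in I$, there are transversals $A,B$ of $I$ such that $1_A+1_B\le w$, and $A,B$ are both finite or both infinite.
\end{defi}

The last condition is needed only to handle coverings that are not locally finite.

Let $M_1,M_2,\dots$ be a finite or infinite sequence of nonempty subsets of $V$, called {\em blocks}. Number the vertices, order $Z=M_1\times M_2\times\cdots$ lexicographically, and let $e_z$ be the set of terms of the sequence $z$. We call this the {\em selector hypergraph} of the blocks. A set is a transversal of $Z$ exactly when it contains a block, since otherwise we can select from each block a vertex outside the set.

\begin{lem}\label{lem:selector}
Suppose that the blocks are all finite or all infinite, and that the union of any $r$ of them contains two disjoint blocks. Then their selector hypergraph has threshold $r+2$.
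\end{lem}

\begin{proof}
Let $I$ be a nonempty interval with $w(e_z)\ge r+2$ for all $z\in I$, and let $W=\{v:w(v)\ge2\}$. If $W$ contains a block, take $A=B=W$. If the support of $w$ contains $r$ blocks, take two disjoint blocks in it. So we may assume that every block has a vertex of weight at most $1$, and that all but at most $r-1$ blocks have a vertex of weight $0$.

A {\em prefix} is a finite initial part of an element of $Z$, and its weight is the weight of the set of its terms. Every prefix extends to an element of $Z$ whose weight is larger by at most $r-1$. Call a prefix {\em full} if all its extensions belong to $I$. A full prefix therefore has weight at least $3$; in particular, it is not empty.

Call a prefix {\em left} if it has an extension in $I$ and an extension smaller than all elements of $I$. There is at most one left prefix of each length, and initial parts of left prefixes are left. Hence all left prefixes are initial parts of a single sequence $\lambda$. Define {\em right} prefixes and a sequence $\rho$ symmetrically. As $I$ is an interval, a prefix of an element of $I$ is full, left or right.

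Take the first two distinct vertices of weight $1$ in $\lambda$, if they exist, and do the same in $\rho$. A graph with at most two edges is bipartite, so we can color these vertices red and blue in such a way that each of the two pairs gets both colors. Let $A$ be $W$ together with the red vertices, and let $B$ be $W$ together with the blue ones. Then $1_A+1_B\le w$, and $A,B$ are both finite or both infinite.

It remains to consider $z\in I$ with $e_z\cap W=\emptyset$. We claim that some prefix of $z$ has weight at least $2$ and is not full. If $z$ has a full prefix, remove the last term of the shortest one. If it has none, any sufficiently long prefix will do. The prefix we found is an initial part of $\lambda$ or $\rho$, and it contains two distinct vertices of weight $1$. Thus $e_z$ contains one of our pairs, and it meets both $A$ and $B$.
\end{proof}

The first hypergraph is built so that any two blocks produce two disjoint blocks, while no other two blocks are disjoint.

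\begin{lem}\label{lem:infinite}
There is a selector hypergraph with threshold $4$ whose edges are infinite and in which $Z$ does not have three pairwise disjoint transversals.
\end{lem}

\begin{proof}
For every positive integer $n$ take two {\em names} $n^+$ and $n^-$, of {\em index} $n$. List all pairs of names with different indices as $P_3,P_4,\dots$, in nondecreasing order of the larger index. Then both names in $P_n$ have index less than $n$.

A vertex is a finite set $v$ of names with distinct indices such that, for every $n\ge3$, if $v$ contains a name of index $n$, then it also contains a name from $P_n$. For a name $a$, let $M_a$ be the set of vertices containing $a$. These are the blocks, listed in any order.

The blocks $M_{n^+}$ and $M_{n^-}$ are disjoint. If $a$ and $b$ have different indices, then $\{a,b\}=P_n$ for some $n$, and
\[
M_{n^+}\cup M_{n^-}\subseteq M_a\cup M_b .
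\]
So the union of any two blocks contains two disjoint blocks.

Next we show that if $a=b$, or if $a$ and $b$ have different indices, then some vertex contains $a$ and $b$ and no name of larger index than both. We use induction on the larger index $n$, say that of $a$. If $n\le2$, take $\{a,b\}$. Let $n\ge3$. If $a=b$, choose any $a'\in P_n$ and apply the induction hypothesis to $a',a'$. If $a\ne b$, choose $a'\in P_n$ whose index differs from that of $b$, and apply it to $a',b$. In both cases we get a vertex that contains $a'$ and has only indices less than $n$. Adding $a$ to it gives the required vertex.

Since vertices are finite sets, it follows that every block is infinite. Thus Lemma \ref{lem:selector} applies with $r=2$. It also follows that among any three blocks some two intersect, so there are no three pairwise disjoint transversals. Finally, each vertex lies in finitely many blocks, so every edge is infinite.
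\end{proof}

The second hypergraph is finite. The idea of separating packing and piercing numbers by the stars of a Ramsey graph goes back at least to Ding, Seymour and Winkler \cite{DSW94}.

\begin{lem}\label{lem:finite}
For all $r\ge3$ and $k\ge2$ there is a finite ordered hypergraph $H_{r,k}$ with threshold $r+2$, whose edges have at least $(R(r,k)-1)/2$ vertices, and in which $Z$ does not have $k$ pairwise disjoint transversals.
\end{lem}

\begin{proof}
Let $G$ be a graph on $n=R(r,k)-1$ nodes with no clique of size $r$ and no independent set of size $k$. Let $V$ consist of the edges of $G$ and one loop at each node. For a node $u$, let the block $M_u$ consist of the elements of $V$ incident to $u$.

Two blocks are disjoint exactly when their nodes are non-adjacent. Hence any $r$ blocks include two disjoint ones, and no $k$ blocks are pairwise disjoint. Each element of $V$ lies in at most two blocks, so every edge of the selector hypergraph has at least $n/2$ elements. The threshold is given by Lemma \ref{lem:selector}.
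\end{proof}

\section{Coverings of an interval}\label{sec:line}

A vertex that lies in no edge is a {\em dummy}. Adding dummies does not affect the threshold. We say that an ordered hypergraph is {\em placed} if
\begin{itemize}
\item[(i)] $V$ and $Z$ are disjoint subsets of $(0,\delta)$, and $Z$ is ordered as a set of reals;
\item[(ii)] $V\cup Z$ is linearly independent over the rationals;
\item[(iii)] $V$ consists of a sequence $v_1>v_2>\cdots$ and its limit $v_\infty$, where $v_\infty$ and $v_2,v_4,v_6,\dots$ are dummies.
\end{itemize}
With a placed hypergraph we associate the set
\[
K=\{z-v:\ z\in Z,\ v\in V,\ v\notin e_z\}\subseteq(-\delta,\delta).
\]
In this section, a real number $x$ {\em misses} a point $p\in\mathbb R$ if $p-x\in K$, and {\em covers} it otherwise.

\begin{lem}\label{lem:generic}
The following hold for every placed hypergraph.
\begin{itemize}
\item[(a)] Suppose that $x\ne x'$ miss at least two common points. Then there is an $a$ such that all points missed by both lie in $a+Z$, or all of them lie in $a-V$.
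\item[(b)] If $y$ misses two points of $a+Z$, then $y\in a+V$. If $y$ misses two points of $a-V$, then $y\in a-Z$.
\item[(c)] Two distinct elements of $a+V$ miss no common point outside $a+Z$. Moreover, $a+v$ covers $a+z$ if and only if $v\in e_z$.
\end{itemize}
\end{lem}

\begin{proof}
By (ii), a number of the form $(z-z')+(v'-v)$ determines both brackets, and a nonzero bracket determines both of its terms.

If $x$ and $x'$ both miss $p$, then $p=x+z-v=x'+z'-v'$, so
\[
x'-x=(z-z')+(v'-v).
\]
The two brackets do not depend on $p$, and at least one is nonzero. If the second is nonzero, then $v$ is determined and $p\in(x-v)+Z$. If the first is nonzero, then $z$ is determined and $p\in(x+z)-V$. This proves (a). If $x=a+u$ and $x'=a+u'$ with distinct $u,u'\in V$, then the second bracket is $u'-u$, so $v=u$ and $p\in a+Z$. The rest of (c) holds because $z-v$ determines $z$ and $v$.

For (b), suppose that $a+z_i-y=\zeta_i-u_i$ for $i=1,2$, where $z_1\ne z_2$, $\zeta_i\in Z$ and $u_i\in V$. Subtracting the two equations gives $z_1-z_2=\zeta_1-\zeta_2$. Hence $\zeta_1=z_1$ and $y=a+u_1$. The second statement follows in the same way, with $Z$ and $-V$ interchanged.
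\end{proof}

The translates by $a+V$ realize our hypergraph, while those by $a-Z$ realize its dual. The dummies are there to make the dual trivial.

\begin{lem}\label{lem:line}
Take a placed hypergraph with threshold $t$. Let $J\subseteq\mathbb R$ be an interval, and let $X$ be a family of reals such that every point of $J$ is covered by at least $t+8$ members of $X$. Then some members of $X$ can be colored red and blue so that
\begin{itemize}
\item[(1)] each color class covers $J$;
\item[(2)] every interval containing infinitely many members of $X$ contains both colors or infinitely many uncolored members.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $J\ne\emptyset$. Call a subfamily {\em small} if it has at most four members and covers $J$. If there are two disjoint small subfamilies, color one red and the other blue, and we are done. Otherwise, after deleting at most four members, we get a family $X'$ that has no small subfamily and covers every point of $J$ at least $t+4$ times. The members of $X'$ take at least five distinct values. Also,
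\begin{equation}\label{eq:three}
\text{any three members of $X'$ miss at least two common points of $J$,}
\end{equation}
since a single remaining point could be covered by a fourth member. Here the three members need not be distinct.

Fix $x,x'\in X'$ with $x\neq x'$ and apply Lemma \ref{lem:generic}(a). Suppose first that the points missed by both lie in $a-V$. By \eqref{eq:three}, $J$ contains two points of $a-V$. By (iii), it then contains $a-v$ for some dummy $v$. Let $y\in X'$ cover $a-v$. By \eqref{eq:three}, $y$ misses two points of $a-V$, so $y=a-z$ for some $z\in Z$ by Lemma \ref{lem:generic}(b). But then $(a-v)-y=z-v\in K$, a contradiction.

So the points missed by both $x$ and $x'$ lie in $a+Z$. By \eqref{eq:three}, every member of $X'$ misses two points of $a+Z$. By Lemma \ref{lem:generic}(b), all members of $X'$ therefore lie in $a+V$.

Choose four members of $X'$ with distinct values, and color two of them red and two blue. By Lemma \ref{lem:generic}(c), each color now covers every point outside $a+Z$. Let $w(v)$ be the number of the other members of $X'$ that are equal to $a+v$, and let $I=\{z\in Z:a+z\in J\}$. This is an interval, and $w(e_z)\ge t$ for all $z\in I$. Take transversals $A$ and $B$ as in Definition \ref{def:threshold}. For each $v\in A$ color one of these other members with value $a+v$ red, and for each $v\in B$ color one blue. This is possible as $1_A+1_B\le w$, and it gives (1).

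For (2), take an interval containing infinitely many members. If $A$ and $B$ are finite, then only finitely many members are colored. If some value in the interval is taken infinitely often, then at most three members with this value are colored. In the remaining case $A$ and $B$ are infinite and the interval contains infinitely many points of $a+V$. By (iii) it contains all but finitely many of them, so it contains both colors.
\end{proof}

\section{Coverings of the plane and proofs of Theorems \ref{thm:three} and \ref{thm:open}}\label{sec:plane}

We use the following result of Pach \cite{P86}; see \cite{A10,GV11} for linear bounds.

\begin{fact}\label{fact:square}
For the open square $Q$ we have $m_k(Q)<\infty$ for every $k$.
\end{fact}

\begin{lem}\label{lem:upper}
There is an absolute constant $c_0$ such that $m_2(Q_K)\le t+c_0$ whenever $K$ is associated with a placed hypergraph with threshold $t$.
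\end{lem}

\begin{proof}
Put $N=4000$, $m_0=m_{2N}(Q)$ and $c_0=8+3N+2m_0$. Take a $(t+c_0)$-fold covering by translates of $Q_K$. We identify each member $Q_K+x$ with its center $x$, and call $Q+x$ its {\em square}. The member $x$ is {\em punctured} at $q$ if $q-x\in K\times\{0\}$. Distances are measured in the maximum norm.

Call a point {\em singular} if at least $N$ members are punctured at it. Call two points {\em close} if they lie on a horizontal line at distance at most $4\delta$. If $p$ and $p'$ are not close, then a member punctured at $p$ and a member punctured at $p'$ have no common puncture. A singular point $p$ is {\em easy} if some singular point $p'$ within distance $1/4$ of $p$ is not close to $p$, and it is {\em hard} otherwise.

Let $E$ be a maximal set of easy points with pairwise distances greater than $1/4$, and let $F$ be such a set of hard points. Both sets are countable. For $p\in F$, let $J_p$ be the closed horizontal segment of length $8\delta$ centered at $p$. Every hard point is within $1/4$ of some $p\in F$, hence close to $p$, so it lies on $J_p$.

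The {\em cluster} $X_p$ of $p\in F$ consists of the members whose centers lie on the line of $J_p$ within distance $5\delta$ of $p$. The clusters are pairwise disjoint. The squares of the members of $X_p$ contain $J_p$, and no other member is punctured on $J_p$.

For $q\in J_p$, let $L(q)$ be the set of members outside $X_p$ that cover the part of $J_p$ from its left endpoint to $q$. Define $R(q)$ using the right endpoint. Every member outside $X_p$ that covers $q$ belongs to $L(q)\cup R(q)$. As $q$ moves to the right, $L(q)$ decreases and $R(q)$ increases. Therefore
\[
J'_p=\{q\in J_p:\ |L(q)|<N\text{ and }|R(q)|<N\}
\]
is an interval.

We now list some sets of members, called {\em requests}, that should receive both colors. For $p\in E$, fix a point $p'$ showing that $p$ is easy. The members punctured at $p$ form an {\em early} request, and so do those punctured at $p'$. For $p\in F$, consider the chain of those sets $L(q)$, $q\in J_p$, that have at least $N$ members. If one of them is finite, the smallest one is an early request. If all are infinite, choose countably many of them such that every set in the chain contains a chosen one, and call these {\em late} requests. Do the same with the sets $R(q)$.

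Suppose that every request receives both colors. Then each point of $J_p\setminus J_p'$ is covered in both colors. So is each easy point $q$. Indeed, $q$ is within $1/4$ of some $p\in E$. In each color we have a member punctured at $p$ and a member punctured at $p'$. Both of their squares contain $q$, and at most one of them is punctured at $q$.

It remains to color the members so that all requests receive both colors, and all non-singular points and all intervals $J'_p$ are covered in both colors. We do this in four steps.

{\em Step 1: early requests.} Go through the early requests one by one, and in each color one uncolored member red and another blue. Each $p\in E\cup F$ has at most two early requests, and their members are within distance $5/4$ of $p$. A square of side $5$ contains at most $800$ points of $E\cup F$. Hence at most $3200$ members of any request are ever colored in this step, and as a request has at least $N$ members, the step can be carried out. For the same reason, any point lies in the squares of fewer than $N$ members colored in this step.

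{\em Step 2: non-singular points.} The squares of the uncolored members form an $m_0$-fold covering. Since they are open, compactness gives a locally finite subfamily $X_0$ with the same property. In each cluster, keep only the $m_0$ leftmost and the $m_0$ rightmost members of $X_0$, if there are more than $2m_0$. A point in the square of a discarded member lies in all squares of one of these two groups, so the squares of $X_0$ still form an $m_0$-fold covering.

Partition these squares into $2N$ coverings, and color $N$ of the coverings red and the others blue. Every point now lies in $N$ red squares and $N$ blue squares. At a non-singular point fewer than $N$ members are punctured, so it is covered in both colors.

{\em Step 3: the intervals $J'_p$.} A point of $J'_p$ is covered by fewer than $2N$ members outside $X_p$. At most $N+2m_0$ members of $X_p$ have been colored. Hence each point of $J'_p$ is covered by at least $t+8$ uncolored members of $X_p$. Apply Lemma \ref{lem:line} to the abscissas of the uncolored members of $X_p$, separately for each $p\in F$. Then every $J_p'$ is covered in both colors.

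{\em Step 4: late requests.} Let $Y$ be a late request. It is infinite and its centers form a bounded set. So only finitely many of its members were colored in Steps 1 and 2, and it meets finitely many clusters. Its intersection with a cluster consists of the members of that cluster whose abscissas lie in some interval. By Lemma \ref{lem:line}(2), $Y$ has both colors or infinitely many uncolored members. There are countably many late requests, so we can go through them and color two new members in each request that needs it.

Finally, color the remaining members arbitrarily.
\end{proof}

The next lemma supplies the coverings that do not split.

\begin{lem}\label{lem:lower}
Let $K$ be associated with a placed hypergraph, let $J\subseteq[0,\delta]$ be a closed interval, and let $I=Z\cap J$. Suppose that $|e_z|\ge m$ for all $z\in I$, where $m$ may be infinite, and that $I$ does not have $k$ pairwise disjoint transversals. Then some countable $m$-fold covering by translates of $Q_K$ cannot be partitioned into $k$ coverings.
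\end{lem}

\begin{proof}
Take the translates with centers $(v,0)$ for $v\in V$, and all translates with rational centers whose squares are disjoint from $J\times\{0\}$.

A point outside $J\times\{0\}$ is strictly separated from this segment by a horizontal or vertical line, so it is covered by infinitely many translates of the second kind. By Lemma \ref{lem:generic}(c), a point of $(J\setminus Z)\times\{0\}$ is covered by all but at most one translate of the first kind. For $z\in I$, the point $(z,0)$ is covered exactly by the translates with centers $(v,0)$, $v\in e_z$. So the family is an $m$-fold covering, and a partition into $k$ coverings would give $k$ pairwise disjoint transversals of $I$.
\end{proof}

To place our hypergraphs we use a Cantor set $C\subset(0,\delta)$ that is linearly independent over the rationals; such sets go back to von Neumann \cite{vN28}. To obtain one, build a binary tree of nested closed intervals with lengths tending to $0$. At level $n$, center the $2^n$ disjoint intervals at rationally independent points. Make them so short that no nontrivial combination of points, one from each interval, with integer coefficients in $[-n,n]$ vanishes. We identify $C$ with $\{0,1\}^{\mathbb N}$, preserving the topology and the lexicographic order.

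Given a hypergraph with infinitely many vertices, put its vertices at $v_1,v_3,v_5,\dots$ and add dummies at $v_2,v_4,\dots$ and $v_\infty$, where
\[
v_n=0^n1000\cdots\qquad\text{and}\qquad v_\infty=000\cdots .
\]
It then remains to embed $Z$, preserving its order, among the sequences that start with $1$.

\begin{proof}[Proof of Theorem \ref{thm:three}]
Take the hypergraph of Lemma \ref{lem:infinite}. Using the numbering of the vertices that defines its order, an element of $Z$ is a sequence $(n_1,n_2,\dots)$ of positive integers. Map it to
\[
1\,1^{n_1}0\,1^{n_2}0\cdots\in C .
\]
This map is continuous, injective and order-preserving, so the hypergraph is placed. For each vertex $v$, the set of sequences $z\in Z$ with $v\notin e_z$ is closed in $\mathbb N^{\mathbb N}$, so its image is Borel. The set $K$ is a countable union of translates of these images, and hence it is Borel too.

Lemma \ref{lem:upper} gives $m_2(Q_K)\le 4+c_0$. Lemma \ref{lem:lower} with $J=[0,\delta]$, $m=\infty$ and $k=3$ gives the required covering.
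\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Take vertex-disjoint copies of the hypergraphs $H_{r,2},H_{r,3},\dots$ of Lemma \ref{lem:finite}, with ordered sets $Z_2,Z_3,\dots$. Let $Z$ consist of $Z_2,Z_3,\dots$ in this order, followed by a last element $z_\infty$ with $e_{z_\infty}=\emptyset$.

This hypergraph has threshold $r+2$. Indeed, an interval $I$ whose edges have positive weight does not contain $z_\infty$. For each $k$ with $I\cap Z_k\ne\emptyset$, take the two transversals of $I\cap Z_k$ inside $H_{r,k}$, and form their unions over $k$. The two unions are both finite or both infinite.

Place the $n$th element of $Z$ at $1^n000\cdots$, and $z_\infty$ at $111\cdots$. Then $Z$ and $V$ are countable and compact. If $v\in e_z$, then $z$ and $v$ are isolated points of $Z$ and $V$. So the pairs $(z,v)$ with $v\notin e_z$ form a compact set. Its image $K$ under subtraction is countable and compact, and $Q_K$ is open.

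Lemma \ref{lem:upper} gives $m_2(Q_K)\le r+2+c_0$. Apply Lemma \ref{lem:lower} with $J$ the convex hull of $Z_k$ and $m=\lceil(R(r,k)-1)/2\rceil$. We get an $m$-fold covering that does not split into $k$ coverings, so $m_k(Q_K)\ge m+1>R(r,k)/2$. As $Q_K$ is open, this covering has a locally finite $m$-fold subcovering, which does not split either.
\end{proof}

\section{Remarks and open problems}

The set in Theorem \ref{thm:three} is not open, and our proof uses coverings that are not locally finite. We do not know whether an open or a compact cover-decomposable set can have $m_3=\infty$.

Lemma \ref{lem:selector} alone cannot give such an open set. Suppose that there are finitely many finite blocks, that the union of any $r$ of them contains two disjoint blocks, and that no three are pairwise disjoint. Let $D$ be a minimal set meeting $A\cup B$ for all disjoint blocks $A,B$. Fewer than $r$ blocks avoid $D$, and each block is disjoint from fewer than $r$ blocks. By minimality, every $d\in D$ has disjoint blocks $A,B$ with $A\cap D=\{d\}$ and $B\cap D=\emptyset$. Hence $|D|\le(r-1)^2$, and the selector hypergraph has an edge with at most $r(r-1)$ vertices. It would also be interesting to decide whether $m_k(S)$ can grow faster than every polynomial for a single open cover-decomposable set $S$.

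Our sets are far from being polygons, and they use the assumption that the whole plane is covered in an essential way. For example, in the proof of Lemma \ref{lem:finite}, every subset of a matching of $G$ is the intersection of that matching with an edge of $H_{r,k}$. So the hereditary closure of these hypergraphs contains all complete uniform hypergraphs. The question of \cite{KP14}, whether two-colorability gives a linear bound for every self-coverable family, is not affected by our constructions and we leave it open.

\end{document}
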